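# A short proof of the stability of subsonic Fanno flow, without the S-Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan and Zhao proved that a one-dimensional subsonic Euler flow with friction is stable under three-dimensional perturbations of its boundary data, provided it satisfies a spectral "S-Condition". We give a short proof that needs no such condition and loses no derivatives. In streamline coordinates, Cauchy's vorticity identity makes the Euler operator a smooth map between Banach spaces. Its linearization is invertible because a certain Volterra kernel is nonnegative.

## 1. The problem and the result

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\Omega=(0,L)\times\mathbb T^2$, with coordinates $(x,y)$. Write the velocity as $u=(v,w)$, with axial part $v>0$ and tangential part $w\in\mathbb R^2$. A *state* is $U=(v,w,p,s)$, where $p>0$ is the pressure and $s$ is the entropy. The density $\rho$ and the Bernoulli function $E$ are defined by
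$$
p=\kappa e^{s/c_\nu}\rho^\gamma,\qquad E=\frac{|u|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},
$$
with constants $\gamma>1$ and $\kappa,c_\nu>0$. Let $\mu\ge0$ be the friction coefficient, $e_0=(1,0,0)$, and $\nabla_3$ the gradient in $(x,y)$. The problem is
$$
\nabla_3\cdot(\rho u)=0,\qquad \nabla_3\cdot(\rho u\otimes u)+\nabla_3p=-\mu\rho v^2e_0,\qquad \nabla_3\cdot(\rho Eu)=-\mu\rho v^3, \tag{1}
$$
$$
(E,s,w)=(E_0,s_0,w_0)\ \text{ at } x=0,\qquad p=p_1\ \text{ at } x=L. \tag{2}
$$

A *subsonic Fanno flow* is a smooth solution $\bar U(x)=(\bar v,0,\bar p,\bar s)$ of (1) such that
$$
\beta:=1-\frac{\bar\rho\bar v^2}{\gamma\bar p}>0\quad\text{on }[0,L].
$$
Its mass flux $m=\bar\rho\bar v$ and its entropy $\bar s$ are constant. The background solutions of [YZ1, §2.1.1] are of this form.

Fix $\alpha\in(0,1)$. On $\overline\Omega$ or $\mathbb T^2$, we write the $C^{j,\alpha}$ norm as $\|f\|_j=\sum_{|\lambda|\le j}\|\partial^\lambda f\|_{C^{0,\alpha}}$.

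**Theorem.** *Let $\bar U$ be any subsonic Fanno flow and let $k\ge3$ be an integer. There are $\varepsilon_0,\delta,C>0$, depending only on $\bar U,L,k,\alpha$ and the constants in the equations, with the following property. If*
$$
\varepsilon:=\|E_0-\bar E(0)\|_k+\|s_0-\bar s\|_k+\|w_0\|_k+\|p_1-\bar p(L)\|_k\le\varepsilon_0,
$$
*then (1)–(2) has a solution $U\in C^{k,\alpha}(\overline\Omega)$ with*
$$
\|U-\bar U\|_k\le C\varepsilon .
$$
*It is the only solution with $\|U-\bar U\|_2\le\delta$.*

### Previous results

The best result I know for this problem is due to Yuan and Zhao [YZ1, Theorem 2.1]. They take $k=3$ and assume the *S-Condition*: no member of a certain infinite family of overdetermined third-order ODE problems has a solution. They show that this excludes at most countably many values of $\mu$. Under this assumption they obtain a unique solution satisfying
$$
\|p-\bar p\|_3+\|s-\bar s\|_2+\|E-\bar E\|_2+\|w\|_2\le C\varepsilon. \tag{3}
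$$
Their proof rests on the elliptic–hyperbolic decomposition of Liu, Xu and Yuan [LXY]. Their sequel on transonic shocks [YZ2] uses the same scheme and also assumes an S-Condition. I know of no other proof of their theorem.

Without friction and with other boundary conditions, three-dimensional subsonic flows were constructed by Chen and Xie [CX], and by the deformation–curl method of Weng and Xin [WX1]; see also [WY]. That method gives all unknowns the same regularity, and it also applies to cylindrical transonic shocks [WX2].

### What is new

The case $k=3$ contains the theorem of Yuan and Zhao. Since $E$ is a smooth function of $U$, our estimate implies (3). Conversely, $v>0$ is a smooth function of their unknowns $(p,s,E,w)$. Hence every solution satisfying (3) lies in our uniqueness class once $\varepsilon_0$ is small.

The statement is stronger in three ways:

- The S-Condition is not needed.
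- All unknowns are as regular as the data, which gains one derivative for $u$, $s$ and $E$.
- Uniqueness holds in a fixed $C^{2,\alpha}$ neighbourhood of $\bar U$.

The main contribution is the simpler proof. We change variables in the first-order system and invert its linearization directly.

| In [YZ1] | Here |
|---|---|
| A decomposition theorem, a nonlinear second-order pressure equation with a Robin condition, and explicit remainder terms | The chain rule and the identity (8) |
| The S-Condition and analytic dependence on $\mu$ | The sign of the kernel (11) |
| A priori estimates and a double approximation for a nonlocal elliptic equation | The Fredholm alternative and a local elliptic problem |
| An iteration through one elliptic and three transport problems, each estimated separately | The map $U\mapsto U-\mathcal L^{-1}(F(U)-B(U))$ |

Several ingredients are classical. That Lagrangian coordinates can remove the loss of derivatives in the Euler equations is the idea of Ebin and Marsden [EM]. Identity (8) is a form of Cauchy's invariants [FV], which Zheligovsky and Frisch [ZF] combined with Hölder estimates for unsteady flows. Streamline labels were used for a different steady, incompressible problem by Buffoni and Wahlén [BW], together with Nash–Moser iteration. Like [YZ1], we use Fourier series in $y$ and contraction in a weaker norm.

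## 2. Notation and standard facts

From now on $\nabla$, $\operatorname{div}$ and $\Delta$ act only on $y=(y_1,y_2)$. Put
$$
\operatorname{curl}w=\partial_1w_2-\partial_2w_1,\qquad \{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,\qquad If(x,y)=\int_0^xf(t,y)\,dt .
$$
Then $\operatorname{curl}(f\nabla g)=\{f,g\}$, and $I$ is bounded on every $C^{j,\alpha}(\overline\Omega)$. Besides basic functional analysis, we use two groups of textbook facts.

**Hölder calculus.** The space $C^{j,\alpha}$ is a Banach algebra, and $f\mapsto N(f)$ is a smooth map on it when $N$ is smooth near the range of $f$. For $j\ge1$, the class $C^{j,\alpha}$ is preserved by composition, by inversion of diffeomorphisms $C^1$-close to the identity, and by passing from a vector field to its flow. In each case bounded sets go to bounded sets. In particular $\|f\circ\Phi\|_j\le C\|f\|_j$ for $\Phi$ in a $C^{j,\alpha}$-bounded set. By Arzelà–Ascoli, closed balls of $C^{j,\alpha}$ are compact in $C^{i,\alpha}$ for $i<j$.

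**Schauder theory** ([GT, Chapter 6], [ADN]). Let $j\ge2$, let $\beta(x)$ be smooth and positive on $[0,L]$, and let $h\in C^{j-2,\alpha}(\overline\Omega)$. Prescribe $P|_{x=L}\in C^{j,\alpha}$, and prescribe either $P|_{x=0}\in C^{j,\alpha}$ or $P_x|_{x=0}\in C^{j-1,\alpha}$. Then
$$
(\beta P_x)_x+\Delta P=h
$$
has exactly one solution $P\in C^{j,\alpha}(\overline\Omega)$ with these data. (The problem is coercive, and the two ends of $\Omega$ are disjoint, so there are no corners.) Also, a distribution on $\mathbb T^2$ whose Laplacian lies in $C^{j-2,\alpha}$ belongs to $C^{j,\alpha}$.

## 3. Streamline coordinates

Let $D=\partial_x+(w/v)\cdot\nabla$. For $C^1$ states, (1) is equivalent to
$$
D\log(\rho v)+\operatorname{div}\frac wv=0,\qquad Dw+\frac{\nabla p}{\rho v}=0,\qquad DE+\mu v^2=0,\qquad Ds=0. \tag{4}
$$
Indeed, the first equation is conservation of mass. Given this, the third is the energy equation, and the momentum equation says that
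$$
\mathcal R:=vDu+\rho^{-1}\nabla_3p+\mu v^2e_0
$$
vanishes. Since $v>0$, this holds exactly when the tangential part of $\mathcal R$ and $u\cdot\mathcal R$ both vanish. The tangential part gives the second equation of (4). The definition of $E$ gives
$$
dE=u\cdot du+\frac{dp}\rho+\theta\,ds,\qquad \theta=\frac{p}{(\gamma-1)c_\nu\rho}>0. \tag{5}
$$
Hence $u\cdot\mathcal R=v(DE+\mu v^2-\theta Ds)$, which accounts for the fourth equation.

Let $x\mapsto Y(x,y)$ be the streamline entering at $y$, so that $Y_x=(w/v)(x,Y)$ and $Y(0,y)=y$. Put $\Phi(x,y)=(x,Y(x,y))$. We replace $U$ by $U\circ\Phi$ and keep the same letters. Then
$$
Y=y+I(w/v). \tag{6}
$$
Let $J=(\partial_lY_i)_{i,l}$ be the $2\times2$ Jacobian matrix. By the chain rule, $D$ becomes $\partial_x$, $\nabla p$ becomes $(J^{\mathsf T})^{-1}\nabla p$, and $\operatorname{div}(w/v)$ becomes $\operatorname{tr}(J^{-1}J_x)$. Multiply the second equation of (4) by $J^{\mathsf T}$ and integrate the last two in $x$. Problem (1)–(2) becomes
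$$
F(U):=\begin{pmatrix}
\partial_x\log(\rho v)+\operatorname{tr}(J^{-1}J_x)\\
J^{\mathsf T}w_x+\nabla p/(\rho v)\\
E+\mu I(v^2)\\
s\\
w|_{x=0}\\
p|_{x=L}
\end{pmatrix}
=\begin{pmatrix}0\\0\\E_0\\s_0\\w_0\\p_1(Y(L,\cdot))\end{pmatrix}=:B(U), \tag{7}
$$
where $Y$ is now *defined* by (6).

Conversely, suppose that $U$ solves (7) and $\|U-\bar U\|_2$ is small. Then $Y-y$ is periodic and $C^1$-small, so $\Phi$ is a diffeomorphism of $\overline\Omega$. By (6), the curves $x\mapsto Y(x,y)$ are the streamlines of $U\circ\Phi^{-1}$. Hence $U\circ\Phi^{-1}$ solves (1)–(2).

These two changes of variables are inverse to each other. Since $\bar U$ depends only on $x$,
$$
U\circ\Phi^{\pm1}-\bar U=(U-\bar U)\circ\Phi^{\pm1}.
$$
So, for $j\ge2$ and $\|U-\bar U\|_j$ small, each of them multiplies $\|U-\bar U\|_j$ by at most a constant. **It therefore suffices to prove the theorem for equation (7).**

For $j\ge2$, let $X_j=C^{j,\alpha}(\overline\Omega;\mathbb R^5)$. Let $Z_j$ be the space of tuples $(f,G,g,h,a,b)$, with $G$ and $a$ valued in $\mathbb R^2$, such that
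$$
f,\ G,\ I\operatorname{curl}G\in C^{j-1,\alpha}(\overline\Omega),\qquad g,\ h\in C^{j,\alpha}(\overline\Omega),\qquad a,\ b\in C^{j,\alpha}(\mathbb T^2).
$$
Its norm is the sum of these seven norms. The map $I\operatorname{curl}:C^{j-1,\alpha}\to C^0$ is continuous, so $Z_j$ is a closed subspace of the product of the seven spaces. In particular it is a Banach space.

The condition on $I\operatorname{curl}G$ is what will prevent a loss of derivatives. The nonlinear operator respects it.

**Lemma 1.** *For $j\ge2$, $F$ is a smooth map from a neighbourhood of $\bar U$ in $X_j$ to $Z_j$.*

*Proof.* By (6), both $Y-y$ and $Y_x=w/v$ depend smoothly on $U$ as elements of $C^{j,\alpha}$. Hence $J$, $J^{-1}$ and $J_x$ depend smoothly on $U$ in $C^{j-1,\alpha}$. Each of the six components $F_1,\dots,F_6$ is therefore smooth into its Hölder space.

It remains to treat $I\operatorname{curl}F_2$. We have $F_2=\sum_i(\partial_xw_i)\nabla Y_i+(\rho v)^{-1}\nabla p$, so
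$$
\operatorname{curl}F_2=\sum_i\{\partial_xw_i,Y_i\}+\Big\{\frac1{\rho v},p\Big\}.
$$
Integrating by parts in $x$ gives
$$
I\operatorname{curl}F_2=\sum_i\{w_i,Y_i\}\Big|_0^x+I\Big(\Big\{\frac1{\rho v},p\Big\}-\sum_i\Big\{w_i,\frac{w_i}v\Big\}\Big). \tag{8}
$$
The right side contains no derivatives of $U$ or $Y$ beyond the first. It therefore depends smoothly on $U$ in $C^{j-1,\alpha}$. ∎

## 4. The linearization

**Lemma 2.** *For every subsonic Fanno flow and every $j\ge2$, the operator $\mathcal L=F'(\bar U):X_j\to Z_j$ is an isomorphism.*

*Proof.* By Lemma 1 and the open mapping theorem, it suffices to show that
$$
\mathcal L(V,W,mP,\sigma)=(f,G,g,h,a,b)
$$
has exactly one solution for each right side in $Z_j$.

**Step 1: elimination of $V$ and $\sigma$.** By (5), the third and fourth equations are
$$
(1+2\mu I)(\bar vV)+\bar vP+\bar\theta\sigma=g,\qquad \sigma=h.
$$
The operator $1+2\mu I$ is invertible on $C^{j,\alpha}$, with inverse $\phi\mapsto\phi-2\mu e^{-2\mu x}I(e^{2\mu x}\phi)$. So these two equations have a solution in $X_j$ with $P=0$ and $W=0$. After subtracting it, we may assume $g=h=0$. The two equations then say that $\sigma=0$ and
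$$
V=KP-P,\qquad KP(x,y):=\frac{2\mu}{\bar v(x)}\int_0^xe^{-2\mu(x-t)}\,\bar v(t)P(t,y)\,dt .
$$

At $\bar U$ we have $w=0$, $\nabla p=0$ and $J=\mathrm{Id}$. So the variation of $F_2$ is $W_x+\nabla P$, and that of $\operatorname{tr}(J^{-1}J_x)$ is $\bar v^{-1}\operatorname{div}W$. The variation of $\log(\rho v)$ is
$$
\frac{mP}{\gamma\bar p}+\frac V{\bar v}=\frac{(1-\beta)P+V}{\bar v}=-\frac{\beta P-KP}{\bar v}.
$$
After renaming $-\bar vf$ as $f$, the remaining equations are
$$
\bar v\,\partial_x\Big(\frac{\beta P-KP}{\bar v}\Big)-\operatorname{div}W=f, \tag{9}
$$
$$
W_x+\nabla P=G,\qquad W|_{x=0}=a,\qquad P|_{x=L}=b. \tag{10}
$$

**Step 2: uniqueness.** Suppose that $f,G,a,b$ vanish. Then $W=-I\nabla P$. For $n\in\mathbb Z^2$, let $P_n(x)$ be the $n$-th Fourier coefficient of $P(x,\cdot)$. The corresponding coefficient of $\operatorname{div}W$ is $|n|^2IP_n$. Dividing (9) by $\bar v$ and integrating in $x$, we get
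$$
\beta P_n=c_n\bar v+KP_n+|n|^2\,\bar v\,I(\bar v^{-1}IP_n)
$$
for some $c_n\in\mathbb C$. That is, $P_n=c_n\bar v/\beta+A_nP_n$, where $A_n$ is the Volterra operator with kernel
$$
\frac1{\beta(x)}\left(2\mu e^{-2\mu(x-t)}\frac{\bar v(t)}{\bar v(x)}+|n|^2\,\bar v(x)\int_t^x\frac{d\tau}{\bar v(\tau)}\right)\ \ge\ 0,\qquad 0\le t\le x\le L. \tag{11}
$$
If $\Lambda_n$ bounds this kernel, then $\|A_n^l\|\le(\Lambda_nL)^l/l!$ on $C[0,L]$. Hence
$$
P_n=c_n\sum_{l\ge0}A_n^l(\bar v/\beta).
$$
Every term of the sum is nonnegative, and the first is strictly positive. So $P_n(L)=0$ forces $c_n=0$. Thus $P=0$ and $W=0$.

**Step 3: existence.** Since
$$
\partial_xKP=2\mu P-(2\mu+\bar v'/\bar v)KP,
$$
the first term of (9) equals $\beta P_x$ plus a combination of $P$ and $KP$ with smooth coefficients. That combination is bounded on $C^{j,\alpha}$, hence compact from $C^{j,\alpha}$ to $C^{j-1,\alpha}$. An injective compact perturbation of an isomorphism is an isomorphism. By Step 2, it therefore suffices to prove unique solvability in $C^{j,\alpha}$ when (9) is replaced by
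$$
\beta P_x-\operatorname{div}W=f. \tag{9'}
$$

The first two equations of (10) say that $W=a+I(G-\nabla P)$. With this $W$, equation (9′) holds if and only if it holds at $x=0$ and after differentiation in $x$. So the problem for $P$ is
$$
(\beta P_x)_x+\Delta P=f_x+\operatorname{div}G,\qquad (\beta P_x-f)|_{x=0}=\operatorname{div}a,\qquad P|_{x=L}=b.
$$
By Schauder theory it has exactly one solution $P\in C^{j,\alpha}(\overline\Omega)$.

So far $W$ is only known to lie in $C^{j-1,\alpha}$. However,
$$
W_x=G-\nabla P,\qquad \operatorname{div}W=\beta P_x-f,\qquad \operatorname{curl}W=\operatorname{curl}a+I\operatorname{curl}G
$$
all lie in $C^{j-1,\alpha}(\overline\Omega)$, the last by the definition of $Z_j$. We use the distributional identity
$$
\Delta W=\nabla\operatorname{div}W+(-\partial_2,\partial_1)\operatorname{curl}W .
$$
On the two ends, it shows that $W(0,\cdot)$ and $W(L,\cdot)$ lie in $C^{j,\alpha}(\mathbb T^2)$. In $\Omega$, it shows that $W_{xx}+\Delta W\in C^{j-2,\alpha}(\overline\Omega)$.

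The Dirichlet problem for $\partial_x^2+\Delta$ with these data has a solution in $C^{j,\alpha}(\overline\Omega)$. Its difference from $W$ is harmonic, continuous on $\overline\Omega$ and zero on the boundary, so it vanishes. Hence $W\in C^{j,\alpha}(\overline\Omega)$. ∎

## 5. Proof of the theorem

The only obstacle to quoting the implicit function theorem is the composition $p_1(Y(L,\cdot))$ in $B$, whose differentiation costs a derivative of $p_1$. We therefore run the usual contraction argument, measuring distances in $X_2$.

Let $Q(U)=F(U)-F(\bar U)-\mathcal L(U-\bar U)$. The solutions of (7) near $\bar U$ are exactly the fixed points of
$$
T(U)=U-\mathcal L^{-1}\big(F(U)-B(U)\big)=\bar U+\mathcal L^{-1}\big(B(U)-F(\bar U)-Q(U)\big).
$$
By uniqueness in Lemma 2, the inverse $\mathcal L^{-1}$ on $Z_k$ is the restriction of the one on $Z_2$.

We have $Q(\bar U)=0$ and $Q'(\bar U)=0$. So Lemma 1 gives, for $j\in\{2,k\}$ and $U,\tilde U$ near $\bar U$ in $X_j$,
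$$
\|Q(U)-Q(\tilde U)\|_{Z_j}\le C\big(\|U-\bar U\|_j+\|\tilde U-\bar U\|_j\big)\|U-\tilde U\|_j .
$$
Since $F(\bar U)=(0,0,\bar E(0),\bar s,0,\bar p(L))$, for $U$ near $\bar U$ in $X_k$ we have
$$
\|B(U)-F(\bar U)\|_{Z_k}\le C\varepsilon .
$$
Finally,
$$
p_1(Y)-p_1(\tilde Y)=(Y-\tilde Y)\cdot\int_0^1(\nabla p_1)\big(\tilde Y+t(Y-\tilde Y)\big)\,dt,
$$
and $\|\nabla p_1\|_2\le C\varepsilon$ because $k\ge3$. So for $U,\tilde U$ near $\bar U$ in $X_2$,
$$
\|B(U)-B(\tilde U)\|_{Z_2}\le C\varepsilon\|U-\tilde U\|_2 .
$$

Combine these bounds with Lemma 2. There is $C_1\ge1$, independent of the data, such that for all sufficiently small $r>0$,
$$
\|T(U)-\bar U\|_k\le C_1\big(\varepsilon+r\|U-\bar U\|_k\big)\qquad\text{if }\|U-\bar U\|_k\le r, \tag{12}
$$
$$
\|T(U)-T(\tilde U)\|_2\le C_1(\varepsilon+r)\|U-\tilde U\|_2\qquad\text{if }U,\tilde U\in\mathcal N, \tag{13}
$$
where $\mathcal N=\{U\in X_2:\|U-\bar U\|_2\le r\}$. Fix such an $r\le1/(4C_1)$, and let $\varepsilon\le\varepsilon_0\le r/(2C_1)$.

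By (13), $T$ has Lipschitz constant at most $1/2$ on $\mathcal N$. So (7) has at most one solution in $\mathcal N$.

By (12), $T$ maps the set
$$
\mathcal B=\{U\in X_k:\|U-\bar U\|_k\le2C_1\varepsilon\}\subset\mathcal N
$$
into itself. This set is compact in $X_2$, hence complete. Banach's fixed point theorem gives a solution of (7) in $\mathcal B$.

Now return to the original coordinates as in Section 3. We obtain a solution of (1)–(2) with $\|U-\bar U\|_k\le C\varepsilon$. Choose $\delta$ so small that every solution of (1)–(2) with $\|U-\bar U\|_2\le\delta$ is subsonic and is carried into $\mathcal N$ by its streamline coordinates. There is then at most one such solution. Decreasing $\varepsilon_0$ so that $C\varepsilon_0\le\delta$ completes the proof. ∎

**Remark (solid walls).** The equations are invariant under the reflections $(y_i,w_i)\mapsto(-y_i,-w_i)$ for $i=1,2$. If the data are invariant too, then so is the solution, by uniqueness. Thus $w_i=0$ on $y_i\in\{0,\pi\}$, and the solution satisfies the slip condition in the square duct $(0,L)\times(0,\pi)^2$.
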